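\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf The Fisher-KPP equation with fractional pressure:\\ sharp fronts and the law of propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the rate of propagation for the Fisher-KPP equation driven by the fractional porous medium flow of Caffarelli and V\'azquez, $u_t=\nabla\cdot(u\nabla(-\Delta)^{-s}u)+f(u)$, in every dimension and for every $0<s<1$. This equation has no comparison principle. We prove that every vanishing viscosity solution with compactly supported data asymptotically fills a ball, and we find its radius up to a relative error $O(t^{-1}\log t)$. For $s<1/2$ there is a traveling wave with a free boundary, and the radius is $c_*t$ minus an explicit delay of order $t^{2s}$. For $s=1/2$ the radius is asymptotic to $\pi^{-1}t\log t$, and for $s>1/2$ to an explicit multiple of $t^{1/(2-2s)}$. Propagation is therefore never exponential, in contrast with the diffusion $(-\Delta)^su^m$. The proof combines two one-sided comparison principles. They give matching bounds because of a power concavity property of the front profile.
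\end{abstract}

\tableofcontents

\section{Introduction}

This paper describes the large-time behavior of the reaction-diffusion problem
\begin{equation}\label{KPP}
\left\{\begin{array}{ll}
u_t=\nabla\cdot(u\nabla p)+f(u),\qquad p=(-\Delta)^{-s}u, & x\in\RN,\ t>0,\\[1mm]
u(x,0)=u_0(x), & x\in\RN,
\end{array}\right.
\end{equation}
where $N\ge1$ and $0<s<1$. The density $u$ moves according to Darcy's law, with a pressure given by its Riesz potential. The reaction is of Fisher-KPP type:
\begin{equation}\label{hypf}
f\in C^1([0,1])\ \text{ is concave},\qquad f(0)=f(1)=0,\qquad f'(1)<0<f'(0).
\end{equation}
The initial datum is measurable, with no symmetry, and
\begin{equation}\label{hypu}
0\le u_0\le1,\qquad u_0\ \text{has compact support},\qquad \textstyle\int u_0>0 .
\end{equation}
These hypotheses are in force throughout. Three ranges will appear: $s<1/2$, $s=1/2$ and $s>1/2$.

\medskip
\noindent{\bf 1.1. Perspective. Local diffusion and traveling waves.}
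For $u_t=\Delta u+f(u)$ the theory begins with Fisher \cite{F} and Kolmogorov, Petrovskii and Piskunov \cite{KPP}. Its main result in several dimensions is the theorem of Aronson and Weinberger \cite{AW}: there is a speed $c_*$, that of a planar traveling wave, such that $u\to1$ in $\{|x|\le ct\}$ if $c<c_*$, and $u\to0$ in $\{|x|\ge ct\}$ if $c>c_*$.

The case $s=0$ of \eqref{KPP} is the porous medium equation with reaction. There the relevant wave has a free boundary. For $f(u)=u(1-u)$ its profile is $(1-e^{-r/\sqrt2})_+$ and its speed is $1/\sqrt2$, see \cite{A}. Du, Quir\'os and Zhou \cite{DQZ} showed that, for $N\ge2$, the free boundary of a compactly supported solution lags behind $c_*t$ by a multiple of $\log t$. These results rest on the comparison principle.

\medskip
\noindent{\bf 1.2. The two models of nonlinear fractional diffusion.}
Cabr\'e and Roquejoffre \cite{CR} proved that level sets expand exponentially fast when $-\Delta$ is replaced by $(-\Delta)^s$; see \cite{RT} for finer asymptotics. Stan and V\'azquez \cite{SV} found exponential propagation for $u_t+(-\Delta)^su^m=f(u)$ for all $m>(N-2s)_+/N$. They traced it to the power tails of the Barenblatt solutions, and concluded that in this family traveling wave behavior is confined to the classical local cases.

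This raises the question of what happens when the diffusion is nonlinear and fractional but produces no tails. That is the situation for the other standard fractional porous medium equation, $u_t=\nabla\cdot(u\nabla(-\Delta)^{-s}u)$, studied by Caffarelli and V\'azquez \cite{CV} and, in one dimension, by Biler, Karch and Monneau \cite{BKM}. It preserves compact supports \cite{CV}, and its Barenblatt profiles are multiples of $(R^2-|x|^2)_+^{1-s}$ \cite{BIK}. The methods of \cite{AW,CR,DQZ,SV} do not apply to it, because no comparison principle is available.

We know of no previous result on propagation for \eqref{KPP}. The closest works concern other equations. Hamel and Henderson \cite{HH} obtained bounds, and acceleration, for a one-dimensional equation with linear diffusion and a nonlocal drift. One-dimensional waves for pressures of Bessel type are studied in \cite{FGM,GHT}. Chen, Du and Ni \cite{CDN} impose free boundaries on the linear fractional equation on the line. Algebraic rates occur for linear fractional diffusion with degenerate reactions \cite{BCL,ZZ}.

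\medskip
\noindent{\bf 1.3. Main results.}
As in \cite{CV,BIK}, solutions are constructed by regularization. By a \emph{solution} of \eqref{KPP} we mean any limit of the viscous approximations described in Section \ref{sec:visc}. Such limits exist and are weak solutions, and our results hold for all of them. We put, once and for all,
\[
\sigma=1-s,\qquad L=(-\Delta)^\sigma,\qquad
\kappa_N=\frac{2^{2\sigma-1}\Gamma(\frac N2+\sigma)}{\pi^{N/2}\,\Gamma(1-\sigma)},\qquad
J(z)=\frac{2\sigma\kappa_N}{|z|^{N+2\sigma}},
\]
so that $J$ is the kernel of $L$ and $\Delta p=-Lu$. We use the same letters $L$ and $J$ for functions of one variable. The first result provides a front profile in the whole range of $s$.

\begin{theorem}\label{thm1}
Let $0<s<1$. There is a continuous function $U:\RR\to[0,1)$, with $U=0$ on $(-\infty,0]$ and $U(+\infty)=1$, such that $U^{1/\sigma}$ is Lipschitz, concave and strictly increasing on $[0,\infty)$, $LU$ is bounded on $(0,\infty)$, and
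\begin{equation}\label{profile}
U(r)\int_0^r LU=\int_0^r f(U)\qquad\text{for all } r>0 .
\end{equation}
If $s<1/2$, then for every unit vector $e$ the function $U(c_*t-x\cdot e)$ is a distributional solution of the equation in \eqref{KPP}, where
\begin{equation}\label{cstar}
c_*=\kappa_1\int_0^\infty U(r)\,r^{-2\sigma}\,dr=\int_0^\infty f(U(r))\,dr .
\end{equation}
\end{theorem}

We fix such a profile and wrap it around the ball $B_R=\{|x|<R\}$:
\begin{equation}\label{WR}
W_R(x)=U\Big(\frac{R^2-|x|^2}{2R}\Big),\qquad
c(R)=\kappa_N\int_{\RN}U\Big(z_1-\frac{|z|^2}{2R}\Big)\frac{z_1\,dz}{|z|^{N+2\sigma}} .
\end{equation}
The number $c(R)$ is the Darcy velocity that the density $W_R$ creates on the boundary of its support. Let $R(t)$ solve
\begin{equation}\label{law}
R'(t)=c(R(t)),\qquad R(0)=1 .
\end{equation}
This is the law of propagation for all solutions.

\begin{theorem}\label{thm2}
Let $N\ge1$ and $0<s<1$, and let $u$ be a solution of \eqref{KPP}. There is a constant $C$ such that:
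\begin{enumerate}
\item $u(x,t)=0$ for $|x|\ge\big(1+C\frac{\log t}{t}\big)R(t)$ and $t\ge2$;
\item $\displaystyle\int_{\RN}\big|u(x,t)-\one_{B_{R(t)}}(x)\big|\,dx\le C\,\frac{\log t}{t}\,R(t)^N$ for $t\ge2$;
\item for every $\theta<1$, $\|1-u(\cdot,t)\|_{L^\infty(B_{\theta R(t)})}\to0$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

The three regimes are expressed in terms of the constant
\begin{equation}\label{consta}
a=\frac{\Gamma(s-\frac12)\,\Gamma(\frac N2+1-s)}{2\sqrt\pi\,\Gamma(s)\,\Gamma(\frac N2+s)},\qquad s\ne\tfrac12,
\end{equation}
which is negative for $s<1/2$ and positive for $s>1/2$.

\begin{theorem}\label{thm3}
Let $u$ be a solution of \eqref{KPP}, and let $r_u(t)=\max\{|x|:x\in\operatorname{supp}u(\cdot,t)\}$. As $t\to\infty$:
\begin{enumerate}
\item if $0<s<1/2$, then \ $\displaystyle r_u(t)=c_*t-\frac{|a|\,c_*^{2s-1}}{2s}\,t^{2s}+O\big(t^{4s-1}+\log t\big)$;
\item if $s=1/2$, then \ $\displaystyle r_u(t)=\frac t\pi\,\big(\log t+\log\log t+O(1)\big)$;
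\item if $1/2<s<1$, then \ $\displaystyle r_u(t)=\big(2(1-s)\,a\,t\big)^{\frac1{2(1-s)}}(1+o(1))$.
\end{enumerate}
The same expansions hold for $R(t)$.
\end{theorem}

\noindent{\bf Remarks.}

\noindent$\bullet$ For $s<1/2$ we obtain the Aronson--Weinberger theorem, with the exact speed, in every dimension. Thus nonlinear fractional diffusion is compatible with traveling wave behavior for a KPP reaction. Theorem \ref{thm3} also shows that $c_*$ does not depend on the choice of $U$.

\noindent$\bullet$ The logarithmic delay of the local theory is replaced by a power $t^{2s}$, which is present even for $N=1$. It accounts for the push that a ball fails to exert in comparison with a half-space.

\noindent$\bullet$ For $s\ge1/2$ the front accelerates although the support stays compact, and the leading term does not depend on $f$.

\medskip
\noindent{\bf 1.4. Organization of the proofs.}
Section \ref{sec:prel} collects basic facts. The profile is constructed in Section \ref{sec:prof}, and Section \ref{sec:bar} turns it into radial sub- and supersolutions. The three statements of Theorem \ref{thm2} are proved in Sections \ref{sec:out}, \ref{sec:mass} and \ref{sec:in}: the support lies in a ball, the mass is almost the volume of that ball, and the remaining holes close. The Appendix deals with the existence of solutions.

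\medskip
\noindent{\bf 1.5. New tools for the fractional pressure equation.}
The comparison principle is replaced by three facts.

The first is a pointwise comparison from above. Caffarelli and V\'azquez \cite{CV} used contact arguments with special barriers, their ``true supersolutions'', which move fast enough to absorb the terms of the wrong sign. We observe that there are no such terms if the barrier $w$ is such that $w^{1/\sigma}$ is concave on its support.

The second is a comparison from below for the rearranged mass. It belongs to the tradition of mass concentration comparison, see \cite{VV,FV} for fractional operators and \cite{BKM} for the integrated equation in one dimension. It is compatible with the reaction because $f$ is concave.

The third fact makes the two bounds match: the front profile itself has the concavity required by the first. The key is Lemma \ref{lem:conc}, a fractional counterpart of the concavity of the pressure found by B\'enilan and V\'azquez \cite{BV} for the one-dimensional porous medium equation.

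\section{Preliminaries}\label{sec:prel}

Unless otherwise stated, $C$ denotes positive constants that depend only on $N$, $s$, $f$, $U$ and $u_0$, and $X\asymp Y$ means $C^{-1}X\le Y\le CX$. We extend $f$ to a $C^1$ concave function on $\RR$, affine outside $[0,1]$, and put
\[
h(u)=\frac{f(u)}u,\quad h(0)=f'(0),\qquad b(r)=\int_0^r(1+y)^{-2\sigma}dy .
\]
Both $h(u)$ and $b(r)/r$ are nonincreasing, and $h(u)\asymp1-u$ on $[0,1]$.

\subsection{The diffusion operator}

The velocity $\vv[g]=-\nabla(-\Delta)^{-s}g$ and its divergence are given by
\[
\vv[g](x)=\frac1{2\sigma}\int\big(g(x)-g(x+z)\big)\,z\,J(z)\,dz,\qquad
\nabla\cdot\vv[g]=Lg=\int\big(g(x)-g(x+z)\big)J(z)\,dz,
\]
with principal values at $0$ and $\infty$. For $N=1$ and $s\ge1/2$ the first formula is the definition of $\vv$. Splitting the integral at $|z|=\ell$ gives
\begin{equation}\label{vbound}
\|\vv[g]\|_\infty\le C\big(\ell^{1-\sigma}[g]_{C^\sigma}+\ell^{1-N-2\sigma}\|g\|_1\big)\qquad\text{for all }\ell>0 .
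\end{equation}
Hence $\vv[g]$ is continuous for $g\in L^1\cap C^\sigma$, and $\vv$ is continuous from $L^1$ to $L^\infty$ on bounded subsets of $C^\sigma$.

We write $\NN[g]=-\nabla\cdot(g\,\vv[g])=-\nabla g\cdot\vv[g]-g\,Lg$. A point $x$ is \emph{regular} for $g$ if $g(x+z)=g(x)+z\cdot\nabla g(x)+O(|z|^2)$. Suppose that $x$ is regular for two bounded integrable functions $g$ and $w$ that have the same value and gradient at $x$. Then
\begin{equation}\label{contact}
\NN[g](x)-\NN[w](x)=\int(g-w)(x+z)\,k(z)\,J(z)\,dz,\qquad k(z)=w(x)+\frac{z\cdot\nabla w(x)}{2\sigma}.
\end{equation}
The change of sign of $k$ is the obstruction to comparison. However, let $w=V^\sigma$, where $V$ is positive and concave in a ball $B$ containing $x$. Then $V(x)+z\cdot\nabla V(x)\ge0$ for $x+z\in B$, and so
\begin{equation}\label{kpos}
k(z)\ge\tfrac12w(x)>0\qquad\text{whenever }x+z\in B .
\end{equation}

Let $L_j$ be the operator with kernel $J_j=\min\{J,j\}$. If $g$ is bounded, and concave in a ball, then on compact subsets of that ball $L_jg$ is nondecreasing in $j$ for large $j$. Consequently, if the pointwise value $Lg$ is essentially bounded in the ball, it agrees there with the distribution $Lg$, and $L_jg\to Lg$ in $L^1_{\rm loc}$.

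We shall use two known results. In one dimension, $L(r_+^\sigma)=0$ for $r>0$ \cite[Proposition 3.1]{RS}. Secondly, let $g^*$ denote the symmetric decreasing rearrangement of $g\ge0$. The Riesz inequality \cite[Theorem 3.7]{LL} gives $\int g_1\,(J_j*g_2)\le\int g_1^*\,(J_j*g_2^*)$.

\subsection{The viscous problem}\label{sec:visc}

For $0<\delta<1$ let $u_\delta$ solve
\begin{equation}\label{visc}
\partial_tu_\delta=\delta\Delta u_\delta+\NN[u_\delta]+f(u_\delta),
\end{equation}
with initial datum the mollification of $u_0$ at scale $\delta$. The following statement is proved in the Appendix.

\begin{proposition}\label{prop:exist}
{\rm (a)} Problem \eqref{visc} has a global classical solution $u_\delta\in C([0,\infty);L^1)$. It satisfies $0<u_\delta\le1$ for $t>0$, $\frac d{dt}\int u_\delta=\int f(u_\delta)$, and $u_\delta\le C_{\delta,T}\,e^{-|x|^2/(8\delta T)}$ for $t\le T$.

{\rm (b)} Every sequence $\delta\to0$ has a subsequence along which $u_\delta\to u$ in $L^1(\RN\times(0,T))$ for all $T$, and $u_\delta(t)\to u(t)$ weakly in $L^1(\RN)$ for all $t\ge0$. The limit belongs to $L^2(0,T;H^\sigma)$ and solves \eqref{KPP} in the sense of distributions.
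\end{proposition}

The limits in (b) are the solutions of Theorems \ref{thm2} and \ref{thm3}.

\section{The front profile}\label{sec:prof}

In this section the space variable is $r\in\RR$, the distance behind the free boundary.

\subsection{A concavity lemma}

Call $V$ \emph{admissible} if it is a bounded, concave, nondecreasing function of class $C^{1,1}$ on $[0,\infty)$, with $V(0)=0$ and $V\not\equiv0$. Let $U=V^\sigma$, extended by zero to $r<0$. For $r>0$ put
\[
q=LU,\qquad Q(r)=\int_0^rq,\qquad E[V]=V\big(h(U)-q\big)-\sigma V'Q=V^{1-\sigma}\big(f(U)-(UQ)'\big).
\]
Thus \eqref{profile} says that $E[V]=0$. By concavity $rU'\le\sigma U$ and $|U''|\le U\,(|V''|/V+r^{-2})$, and $[U]_{C^\sigma}\le V'(0)^\sigma$. Splitting the integral for $q$ at $|z|=r/2$ we get, for every $n>0$,
\begin{equation}\label{qbound}
|q(r)|\le C\,V'(0)^\sigma r^{-\sigma}\qquad\text{for }0<r\le n,
\end{equation}
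where $C$ depends only on $\sigma$, $n$ and an upper bound for $\|V''\|_\infty/V(n)$. In particular $Q$ is well defined. Since $U$ is locally $C^{1,1}$ in $(0,\infty)$, the function $q$ is locally H\"older continuous there. So $E[V]$ is continuous on $[0,\infty)$ and vanishes at $0$.

\begin{lemma}\label{lem:conc}
Let $V$ be admissible.

{\rm (a)} We have $q>0$. If $V\le1$, then $(V')^{2\sigma}\le Cq$, where $C$ depends only on $\sigma$.

{\rm (b)} $E[V]$ is concave on any open interval where $V$ is affine with positive slope.

{\rm (c)} $E[V]$ is increasing on any open interval where $V$ is constant.
\end{lemma}

\begin{proof}
(a) If $V'(r)=0$, then $r$ is a maximum point of $U$, and $q(r)>0$. Let $\beta=V'(r)>0$. The function $H(y)=(V(r)+\beta(y-r))_+^\sigma$ lies above $U$, touches it at $r$, and satisfies $LH(r)=0$. Hence
\begin{equation}\label{qd}
q(r)=\int d(y)\,J(r-y)\,dy>0,\qquad d=H-U\ge0 .
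\end{equation}
If $V\le1$, then $\beta r\le1$ and $d(y)\ge(\beta y)^\sigma-1$ for $y>0$. The region $y>2/\beta$ contributes at least $C^{-1}\beta^{2\sigma}$ to \eqref{qd}.

(b) The function $H$ is the same at all points of the interval. Translate the variable so that $V=\beta x$ on the interval. Then $d$ vanishes on the interval and on $(-\infty,0]$. We have
\[
E[V]=Vh(V^\sigma)-\beta\,(xq+\sigma Q).
\]
The first term is concave, because its derivative with respect to $V$ is $(1-\sigma)h(U)+\sigma f'(U)$, which is nonincreasing. For the second term we differentiate \eqref{qd} under the integral sign:
\[
(xq+\sigma Q)''=xq''+(2+\sigma)q'
=(1+2\sigma)\int_0^\infty d(y)\,\frac{\sigma x+(2+\sigma)y}{(x-y)^2}\,J(x-y)\,dy\ \ge\ 0 .
\]

(c) Here $V$ is constant on a half-line $[r_1,\infty)$. On it, $q(r)=\int_{-\infty}^{r_1}(U(r_1)-U(y))J(r-y)\,dy$ is decreasing.
\end{proof}

\subsection{A penalized problem}

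We look for a solution of $-V''=nE[V]_+$. It is concave by construction, and Lemma \ref{lem:conc} will allow us to remove the positive part. The argument is in the spirit of the convex envelope method \cite{ALL}.

\begin{lemma}\label{lem:pen}
For every large $n$ there is an admissible $V<1$, constant on $[n,\infty)$, such that $E[V]=-V''/n\ge0$ on $[0,n]$.
\end{lemma}

\begin{proof}
\emph{I. A fixed point.} Let $M=nf'(0)+1$, $\phi(r)=\sin(\pi r/2n)$, $0<\ve<1$, and
\[
\mathcal K=\{V\in C^2([0,n]):\ V(0)=V'(n)=0,\quad 0\le-V''\le M,\quad V(n)\ge\ve\}.
\]
This set is closed, bounded and convex. Its elements, extended by a constant for $r>n$, are admissible. For $V\in\mathcal K$ let $Z$ solve $-Z''=nE[V]_+$ with $Z(0)=Z'(n)=0$, and put
\[
\mathcal TV=Z+(\ve-Z(n))_+\,\phi .
\]
Since $q,Q\ge0$, we have $E[V]_+\le f'(0)\min\{V,1\}$. Hence $\mathcal T$ maps $\mathcal K$ into itself. By \eqref{qbound} and the local H\"older bounds for $q$, which are uniform on $\mathcal K$, the functions $E[V]$ are equicontinuous on $[0,n]$. They depend continuously on $V$ by dominated convergence. Schauder's theorem gives a fixed point $V$.

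Suppose that $Z(n)<\ve$. Then $V(n)=\ve$ and $|V''|\le M\ve$, so \eqref{qbound} gives $Q(n)\le C_n\ve^\sigma$. Multiplying $-V''\ge nE[V]$ by $\phi$ and integrating,
\[
\Big(\frac\pi{2n}\Big)^2\int_0^nV\phi\ \ge\ n\,h(\ve^\sigma)\int_0^nV\phi-C_n\ve^{1+\sigma}.
\]
Since $V(r)\ge\ve r/n$, this is impossible if $nf'(0)>(\pi/2n)^2$ and $\ve$ is small in terms of $n$. With this choice, $V=Z$, that is, $-V''=nE[V]_+$.

\emph{II. The sign of $E[V]$.} Suppose that the set $\{E[V]<0\}\subset(0,n]$ has a component, with endpoints $r_1<r_2$. Then $E[V](r_1)=0$, and $V$ is affine on $[r_1,r_2]$. If its slope is zero, this contradicts Lemma \ref{lem:conc}(c). If its slope is positive, then $r_2<n$, so $E[V](r_2)=0$, and this contradicts Lemma \ref{lem:conc}(b). Thus $E[V]\ge0$ on $[0,n]$. At $r=n$ this gives $h(U(n))\ge q(n)>0$, so that $V<1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

The functions of Lemma \ref{lem:pen} satisfy on $(0,n]$
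\begin{equation}\label{hU}
h(U)=q+\frac{U'}U\,Q+\frac{|V''|}{nV},
\end{equation}
and the three terms on the right are nonnegative. So $q\le f'(0)$, and $V'\le C$ by Lemma \ref{lem:conc}(a). Here and below the constants do not depend on $n$.

Let $\chi\ge\one_{[1,2]}$ be smooth with compact support in $(0,\infty)$. Then
\[
\int_r^{2r}q\le\int U\,L[\chi(\cdot/r)]\le Cr^{1-2\sigma}.
\]
Summing over dyadic intervals in $[1,\infty)$ gives $Q\le Cb$. Next we integrate \eqref{hU} over $(r/2,r)$ and use $rV'\le V$:
\[
\frac r2\,h(U(r))\le2Q(r)+\frac2{nr}\le C\,b(r)\qquad\text{for }1\le r\le n .
\]

Let $n\to\infty$. Along a subsequence, $V$ and $Q$ converge locally uniformly on $[0,\infty)$, and $V'$ converges almost everywhere. We keep the same letters for the limits. The limit $V$ is concave and Lipschitz, and $V(+\infty)=1$ since $b(r)/r\to0$. The last term of \eqref{hU} tends to zero in $L^1_{\rm loc}(0,\infty)$. Therefore $q=Q'$ equals $LU$ in $\mathcal D'(0,\infty)$, and
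\begin{equation}\label{profeq}
Uq+U'Q=f(U)\qquad\text{a.e. in }(0,\infty),
\end{equation}
which is \eqref{profile}. Moreover
\begin{equation}\label{profest}
U\le Cr^\sigma,\qquad rU'\le\sigma U,\qquad 0\le q\le h(U),\qquad Q(r)+r\,h(U(r))\le C\,b(r).
\end{equation}
If $U$ were equal to $1$ on a half-line, we would have $q>0=h(U)$ there. So $V$ is strictly increasing and $U<1$.

Finally let $s<1/2$, that is, $2\sigma>1$. The velocity created by $U(-x\cdot e)$ at $r=-x\cdot e$ is $v(r)e$, where
\[
v(r)=\kappa_1\int_0^\infty\big(U(r+y)-U(r-y)\big)\,y^{-2\sigma}\,dy .
\]
This function is continuous, tends to $0$ at $+\infty$, and satisfies $v'=-q$ for $r>0$. Put $c_*=v(0)$. Then $v=c_*-Q$ for $r\ge0$, and \eqref{profeq} becomes $c_*U'=(Uv)'+f(U)$ in $\mathcal D'(\RR)$. This is the traveling wave equation. Also $c_*=Q(\infty)=\int_0^\infty f(U)$. \hfill$\square$

\medskip
\noindent{\bf Remark.} Equation \eqref{profeq} holds at \emph{every} regular point $r>0$ of $U$, with $q(r)$ given by the singular integral. Indeed, let $U^\ve$ be a mollification of $U$. Since $U$ is concave, $U'$ is continuous at $r$. Hence $LU^\ve(r)$, which is the mollification of $q$ at $r$, tends to $(h(U)-QU'/U)(r)$. On the other hand, the second differences of $U^\ve$ at $r$ are $O(z^2)$ uniformly in $\ve$, so $LU^\ve(r)\to LU(r)$ by dominated convergence. Almost every $r>0$ is regular.

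\section{Radial barriers}\label{sec:bar}

From now on $U$ is the fixed profile, and $q$, $Q$ are as above. Estimates \eqref{profest} hold for any profile with the properties in Theorem \ref{thm1}, by the argument just given.

\subsection{The velocity of a large ball}

\begin{lemma}\label{lem:speed}
The function $c(R)$ is positive, continuous and increasing. As $R\to\infty$,
\[
c(R)=\left\{\begin{array}{ll}
c_*+aR^{2s-1}+O(1/R), & s<1/2,\\[1mm]
\pi^{-1}\log R+O(1), & s=1/2,\\[1mm]
aR^{2s-1}(1+o(1)), & s>1/2 .
\end{array}\right.
\]
\end{lemma}

\begin{proof}
The first assertion is clear from \eqref{WR}. Use polar coordinates $z=r\omega/\omega_1$, with $\omega$ in the hemisphere $\Sigma=\{|\omega|=1,\ \omega_1>0\}$. Then
\[
c(R)=\kappa_N\int_\Sigma\omega_1^{2\sigma}\,I(2R\omega_1^2)\,d\omega,\qquad
I(\Lambda)=\int_0^\Lambda U\Big(r-\frac{r^2}\Lambda\Big)r^{-2\sigma}dr .
\]
From $\int_\Sigma\omega_1^\gamma\,d\omega=\pi^{(N-1)/2}\,\Gamma(\frac{\gamma+1}2)/\Gamma(\frac{N+\gamma}2)$ we find
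\[
\kappa_N\int_\Sigma\omega_1^{2\sigma}d\omega=\kappa_1,\qquad
\frac{2^{1-2\sigma}\kappa_N}{1-2\sigma}\int_\Sigma\omega_1^{2-2\sigma}d\omega=a .
\]

If $s>1/2$, then $\Lambda^{2\sigma-1}I(\Lambda)$ is bounded by, and converges to, $1/(1-2\sigma)$. If $s=1/2$, then $\kappa_1=1/\pi$, and $I(\Lambda)=\log(1+\Lambda)+O(1)$ because $\int_1^\infty(1-U)\,dr/r<\infty$. Both cases follow.

Let $s<1/2$. Then $1-U\le C/r$ by \eqref{profest}, and $U'\le C/r^2$ by concavity. For $\Lambda\ge2$, splitting at $\Lambda/2$,
\[
\int_0^\Lambda\Big[U(r)-U\Big(r-\frac{r^2}\Lambda\Big)\Big]\frac{dr}{r^{2\sigma}}
\le\frac1\Lambda\int_0^\infty r^{2-2\sigma}U'(r/2)\,dr+\frac C{\Lambda^{2\sigma}}\int_0^\Lambda(1-U)\le\frac C\Lambda .
\]
Also $\int_\Lambda^\infty(1-U)r^{-2\sigma}dr\le C/\Lambda$. Hence
\[
I(\Lambda)=\frac{c_*}{\kappa_1}+\frac{\Lambda^{1-2\sigma}}{1-2\sigma}+O(1/\Lambda),
\]
and this is trivially true for $0<\Lambda\le2$ as well. We conclude since $\omega_1^{2\sigma-2}$ is integrable on $\Sigma$.
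\end{proof}

Integrating \eqref{law}, we obtain for $R(t)$ the three expansions of Theorem \ref{thm3}. For $s<1/2$ one first gets $R=c_*t+O(t^{2s})$, and then $R'=c_*+a(c_*t)^{2s-1}+O(t^{4s-2}+t^{-1})$. For $s=1/2$ one first gets $R\asymp t\log t$, and then $\pi R'=\log t+\log\log t+O(1)$. In all cases
\begin{equation}\label{rates}
c(R)\asymp b(R)\quad(R\ge1),\qquad \frac{R'(t)}{R(t)}\asymp\frac{b(R(t))}{R(t)}\asymp\frac1t\quad(t\ge1).
\end{equation}

\subsection{Sub- and supersolutions}

Put $\psi_R(x)=(R^2-|x|^2)/2R$. With $r=\psi_R(x)$ and $\xi=x/R$ we have
\begin{equation}\label{psi}
|\xi|^2=1-\frac{2r}R,\qquad \psi_R(x+z)=r-\xi\cdot z-\frac{|z|^2}{2R},\qquad \partial_R\psi_R=\frac{1+|\xi|^2}2=1-\frac rR .
\end{equation}
Both $W_R^{1/\sigma}$ and $W_R$ are concave in $B_R$. A point $x\in B_R\setminus\{0\}$ is regular for $W_R$ exactly when $r$ is regular for $U$.

\begin{lemma}\label{lem:cons}
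For $R\ge2$, at every regular point of $W_R$ in $B_R\setminus\{0\}$,
\[
\big|\NN[W_R]+f(W_R)-c(R)\,\partial_RW_R\big|\le C\,\frac{b(R)}R\,W_R .
\]
\end{lemma}

\begin{proof}
Write $b=b(R)$ and note that $R^{-2\sigma}\le Cb/R$.

\emph{I. We claim that $|LW_R(x)-q(r)|\le Cb/R$.} Comparing $W_R(x+z)$ with the planar function $U(r-\xi\cdot z)$ gives
\[
LW_R(x)=|\xi|^{2\sigma}q(r)+\int d(z)J(z)\,dz,\qquad d(z)=U(r-\xi\cdot z)-U\Big(r-\xi\cdot z-\frac{|z|^2}{2R}\Big)\in[0,1].
\]
By \eqref{profest}, $(1-|\xi|^{2\sigma})q(r)\le2rq(r)/R\le Cb/R$. The region $|z|\ge R/8$ contributes at most $CR^{-2\sigma}$ to the integral.

If $r\ge R/4$, then $U'(y)\le1/y$ gives $d\le C|z|^2/R^2$ for $|z|\le R/8$, and this region also contributes at most $CR^{-2\sigma}$. If $r\le R/4$, then $|\xi|\ge1/2$. Integrating first in the direction of $\xi$, we get for $\rho\le R$
\[
\int_{|z|\le\rho}d\le C\rho^{N-1}\int_{r-\rho}^{r+\rho}\Big[U(y)-U\Big(y-\frac{\rho^2}{2R}\Big)\Big]dy\le C\,\frac{\rho^{N+1}}R\,\min\{\rho^\sigma,1\}.
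\]
A sum over dyadic values of $\rho$ bounds the contribution of $|z|\le R/8$ by $Cb/R$.

\emph{II. The velocity.} Let $v$ be the radial component of $\vv[W_R]$. It equals $c(R)$ on $\partial B_R$. For $x\in B_R$, only $|z|\le2R$ contributes to $\vv[W_R](x)$, and $|W_R(x+z)-W_R(x)|\le C\min\{|z|^\sigma,1\}$. Hence $|v|\le Cb$.

For $\rho=|x|\ge R/2$, Step I gives
\[
\partial_\rho v=LW_R-\frac{N-1}\rho\,v=q(r)+O(b/R),\qquad \partial_\rho Q(r)=-|\xi|\,q(r)=-q(r)+O(b/R).
\]
Since $R-\rho\le2r$, integration from the boundary yields
\begin{equation}\label{vQ}
|v+Q(r)-c(R)|\le C\,r\,b/R .
\end{equation}
For $\rho\le R/2$ we have $r\ge3R/8$, and \eqref{vQ} holds because each term on the left is $O(b)$.

\emph{III. Conclusion.} By \eqref{profeq} and \eqref{psi}, the expression to be estimated equals
\[
U'(r)\Big[|\xi|\,v+Q(r)-c(R)\Big(1-\frac rR\Big)\Big]+U(r)\big[q(r)-LW_R\big].
\]
The first bracket is $O(rb/R)$ by \eqref{vQ}, the second is $O(b/R)$, and $rU'\le U$.
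\end{proof}

We now modulate the amplitude, as is done for the local equation in \cite{B,DQZ}. Given $K,t_0\ge1$ and $\nu\in[0,1]$, define
\begin{equation}\label{wpm}
\begin{gathered}
w_\pm(x,t)=A_\pm(t)\,W_{S_\pm(t)}(x),\qquad A_\pm(t)=1\pm\frac K{t+t_0},\\
S_+'=A_+\,c(S_+)+\nu,\qquad S_-'=A_-\,c(S_-),\qquad S_\pm(0)=R(t_0).
\end{gathered}
\end{equation}
For $\nu=0$ these equations are separable, and their unique solutions are
\begin{equation}\label{Spm}
S_\pm(t)=R\big(t+t_0\pm K\log(1+t/t_0)\big).
\end{equation}
By this uniqueness, $S_+$ converges locally uniformly to \eqref{Spm} as $\nu\to0$.

\begin{lemma}\label{lem:bar}
The constants $K$ and $t_0$ can be chosen, independently of $\nu$, so that at all regular points of $w_\pm(\cdot,t)$ in $B_{S_\pm(t)}\setminus\{0\}$,
\[
\partial_tw_+-\NN[w_+]-f(w_+)\ge\frac\nu2\,U'(\psi_{S_+}),\qquad
\partial_tw_--\NN[w_-]-f(w_-)\le0 .
\]
Moreover $w_+>1$ in $B_{S_+(t)/2}$, and $u_\delta(\cdot,0)$ is supported in $B_{S_+(0)/2}$.
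\end{lemma}

\begin{proof}
There are $\gamma>0$ and $\eta\in(0,\frac12)$ such that for $0\le W\le1$ and $0<|A-1|\le\eta$,
\begin{equation}\label{gain}
\frac{A\,h(W)-h(AW)}{A-1}=h(W)+\frac{h(W)-h(AW)}{A-1}\ge\gamma .
\end{equation}
Indeed, both terms are nonnegative. The first is bounded below away from $W=1$, and the second is bounded below near $W=1$ since $h'(1)=f'(1)<0$.

Take $t_0\ge K/\eta$ with $R(t_0)\ge2$. Then $S_\pm\ge R((t+t_0)/2)$. By \eqref{rates}, $b(S_\pm)/S_\pm\le C/(t+t_0)$ with $C$ independent of $K$, $t_0$ and $\nu$. Also $|A_\pm'|\le1/(t+t_0)$. Since $\NN[AW]=A^2\NN[W]$, Lemma \ref{lem:cons} gives for $w=AW$, $W=W_S$,
\[
w_t-\NN[w]-f(w)=A\big(S'-A\,c(S)\big)\partial_RW+AW\big(A\,h(W)-h(AW)\big)+O\Big(\frac1{t+t_0}\Big)W .
\]
By \eqref{gain} the second term has the sign of $A-1$, and it dominates the third if $K$ is large. As $\partial_RW\ge U'/2$, the two inequalities follow.

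In $B_{S_+/2}$ we have $1-W\le C/(t+t_0)$ by \eqref{profest}, so $w_+>1$ there if $K$ is large. The last assertion holds if $t_0$ is then taken large.
\end{proof}

\section{Evolution of level sets I. The support}\label{sec:out}

Viscous solutions are positive everywhere, so we attach a thin tail to the barrier. Let $\ve\in(0,1)$ be a regular point of $U$. Put
\[
U_\ve(r)=U(r)\quad(r\ge\ve),\qquad U_\ve(r)=U(\ve)\exp\Big(\frac{U'(\ve)}{U(\ve)}(r-\ve)\Big)\quad(r\le\ve),
\]
and $w^\ve=A_+\,U_\ve(\psi_{S_+})$.

\begin{proposition}\label{prop:upper}
Let $\nu\in(0,1]$ and $T>0$. For every sufficiently small such $\ve$ there is $\delta_0>0$ such that $u_\delta<w^\ve$ in $\RN\times[0,T]$ for all $\delta<\delta_0$.
\end{proposition}

\begin{proof}
We drop the subscript $+$ and write $u=u_\delta$. In this proof constants may depend on $T$. We shall choose a small $r_1\in(0,1)$, then $\ve<r_1/2$, and then $\delta$.

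\emph{I. The modified barrier.} The function $U_\ve$ is increasing and log-concave on $\RR$, and $U_\ve\ge U$. Since $U^{1/\sigma}$ has slope bounded above and below on $(0,1]$, the length $\ell=U_\ve(r)/U_\ve'(r)$ satisfies
\begin{equation}\label{ell}
\ell\asymp\max\{r,\ve\},\qquad U_\ve(r+y)\le C(\ell+|y|)^\sigma\qquad\text{for }r\le1,\ y\in\RR .
\end{equation}
The functions $w^\ve(\cdot,t)$ are bounded in $C^\sigma$, and they tend to $w(\cdot,t)$ in $L^1$ as $\ve\to0$, uniformly for $t\le T$. By \eqref{vbound}, $\vv[w^\ve]\to\vv[w]$ uniformly.

\emph{II. The contact point.} By Lemma \ref{lem:bar}, $u<w^\ve$ at $t=0$. If $\delta$ is small in terms of $\ve$, the Gaussian bound of Proposition \ref{prop:exist}(a) shows that $u/w^\ve\to0$ as $|x|\to\infty$, uniformly for $t\le T$. So if the claim fails, there is a first contact point $(x,t)$, with $t>0$. Since $u\le1$, we have $|x|\ge S/2$.

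Let $r$ and $\xi$ be as in \eqref{psi}, with $R=S$. The log-concave function $U_\ve$ is touched from below at $r$ by a $C^2$ function, so $r$ is a regular point. At $(x,t)$ we thus have $\nabla u=\nabla w^\ve$ and
\begin{equation}\label{touch}
w^\ve_t\le u_t=\delta\Delta u+\NN[u]+f(w^\ve).
\end{equation}

\emph{III. The case $r\le r_1$.} By log-concavity, for all $z$,
\begin{equation}\label{chain}
u(x+z)\le w^\ve(x+z)\le A\,U_\ve(r-\xi\cdot z)\le A\,U_\ve(r)\,e^{-\xi\cdot z/\ell},
\end{equation}
with equalities at $z=0$. We measure every term of \eqref{touch} against
\[
P=A\,U_\ve'(r)\,\frac{1+|\xi|^2}2>0 .
\]
By \eqref{psi}, \eqref{ell} and \eqref{chain},
\[
w^\ve_t\ge(S'-C\ell)P,\qquad f(w^\ve)\le C\ell P,\qquad \delta\Delta u\le C\,\frac\delta\ve\,P .
\]
Apply \eqref{contact} to $u$ and $w^\ve$. Here $k(z)=AU'_\ve(r)(\ell-\xi\cdot z/2\sigma)$ and $-w^\ve\le u-w^\ve\le0$. Hence
\[
\NN[u]-\NN[w^\ve]\le\int w^\ve(x+z)\,k_-(z)J(z)\,dz
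\le CP\,U_\ve(r)\int_{2\sigma\ell}^\infty e^{-y/\ell}y^{-2\sigma}dy\le C\ell^{1-\sigma}P .
\]
The second differences $U_\ve(r+y)+U_\ve(r-y)-2U_\ve(r)$ are at most $C\ell^{\sigma-2}y^2$ for $|y|\le\ell$, by log-concavity. They are at most $C|y|^\sigma$ for $|y|\ge\ell$, by \eqref{ell}. So $-LU_\ve(r)\le C\ell^{-\sigma}$, and \eqref{chain} gives
\[
-w^\ve Lw^\ve\le-A^2\,U_\ve(r)\,|\xi|^{2\sigma}LU_\ve(r)\le C\ell^{1-\sigma}P .
\]

It remains to estimate the transport term. The radial component $v$ of $\vv[w]$ is continuous in $(x,t)$ and equals $A\,c(S)$ on $\partial B_S$. Outside $B_S$ we have $Lw\le0$, so $|x|^{N-1}v$ is nonincreasing and $v\le A\,c(S)$. Since $|\nabla w^\ve|\le P$, Step I gives
\[
-\nabla w^\ve\cdot\vv[w^\ve]\le\big(A\,c(S)+o(1)\big)P,
\]
where $o(1)\to0$ as $r_1\to0$, uniformly for $\ve<r_1/2$. Altogether, \eqref{touch} implies
\[
\nu=S'-A\,c(S)\le o(1)+Cr_1^{1-\sigma}+C\delta/\ve .
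\]
This is false once $r_1$ and $\delta/\ve$ are small. We fix $r_1$ accordingly.

\emph{IV. The case $r>r_1$.} Now $w^\ve=w$ near $(x,t)$, and at time $t$ they agree in the ball of radius $r_1/2$ about $x$. Since $w$ is concave there, $\Delta u(x,t)\le0$.

Apply \eqref{contact} to $u$ and $w$. Where $k(z)<0$, the point $x+z$ is outside $B_S$ by \eqref{kpos}, so $u-w=u\ge0$ and the integrand is nonpositive. Where $k(z)\ge0$ we use $u-w\le w^\ve-w$. As $kJ$ is bounded for $|z|\ge r_1/2$,
\[
\NN[u]-\NN[w]\le C_{r_1}\|w^\ve-w\|_1 .
\]
Lemma \ref{lem:bar} and \eqref{touch} give $\frac\nu2U'(r)\le C_{r_1}\|w^\ve-w\|_1$. But $U'$ has a positive lower bound on $(0,S(T)]$. This is a contradiction for small $\ve$.
\end{proof}

\noindent\emph{Proof of statement 1 of Theorem \ref{thm2}.} Let $\delta\to0$, then $\ve\to0$, and then $\nu\to0$. We obtain $u\le w_+$, with $S_+$ given by \eqref{Spm}. By \eqref{rates}, $S_+(t)\le(1+Ct^{-1}\log t)R(t)$ for $t\ge2$. \hfill$\square$

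\section{Evolution of level sets II. The mass}\label{sec:mass}

For an integrable function $g\ge0$ and $\rho\ge0$, define
\[
m[g](\rho)=\int_{|x|>\rho}g^*=\min\Big\{\int_{\RN\setminus\Omega}g\ :\ |\Omega|=|B_\rho|\Big\}.
\]

\begin{proposition}\label{prop:lower}
Let $t_1>0$. If $m[u_\delta(t_1)]\ge m[w_-(0)]$ on $[0,\infty)$, then $m[u_\delta(t_1+t)]\ge m[w_-(t)]$ on $[0,\infty)$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Write $u(t)=u_\delta(t_1+t)$, $w=w_-$, $S=S_-$, and
\[
D(\rho,t)=\int_{|x|>\rho}(u^*-w).
\]
This function is continuous, and it is nonnegative for $t=0$ and for $\rho\ge S(t)$. If the claim fails, then for some $\ve>0$ the function $D+\ve e^{2f'(0)t}$ has a first zero $(\rho,t)$, with $t>0$ and $0\le\rho<S(t)$. Put $\eta=\ve e^{2f'(0)t}$ and $B=B_\rho$. Then $D(\cdot,t)$ attains its minimum $-\eta$ at $\rho$.

Let $\Omega$ be a minimizing set for $m[u(t)](\rho)$. By the minimum property of $m$ at earlier times,
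\begin{equation}\label{first}
\frac d{dt}\Big(\int_{\Omega^c}u-\int_{B^c}w\Big)\le-2f'(0)\,\eta .
\end{equation}
We show that the left-hand side is at least $-f'(0)\eta$.

\emph{I. The fluxes.} Suppose $\rho>0$. Then $\partial_\rho D=0$, so $u^*$ and $w$ have the same value $\lambda>0$ on $\partial B$. Up to null sets, $\{u>\lambda\}\subset\Omega\subset\{u\ge\lambda\}$. The derivatives of $u$ vanish almost everywhere on $\{u=\lambda\}$. Therefore $\int_\Omega\Delta u\le0$, and
\[
\int_\Omega\nabla\cdot\big((u-\lambda)\vv[u]\big)=\int_{\RN}\nabla\cdot\big((u-\lambda)_+\vv[u]\big)=0 .
\]
Using also $\frac d{dt}\int u=\int f(u)$, we get
\begin{equation}\label{fluxu}
\frac d{dt}\int_{\Omega^c}u\ge\lambda\int_\Omega Lu+\int_{B^c}f(u^*).
\end{equation}
The function $Lw$ is bounded in $B_S$, by Step I of Lemma \ref{lem:cons}, and $w\,\vv[w]$ vanishes on $\partial B_S$. Integrating the inequality of Lemma \ref{lem:bar} over $B_S\setminus B$,
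\begin{equation}\label{fluxw}
\frac d{dt}\int_{B^c}w\le\lambda\int_BLw+\int_{B^c}f(w).
\end{equation}
If $\rho=0$, both inequalities hold without the terms containing $\lambda$, and Step II is not needed.

\emph{II. The diffusion terms.} We have $\int_\Omega u=\int_Bu^*$. By the Riesz inequality,
\[
\int_\Omega L_ju=\|J_j\|_1\int_\Omega u-\int u\,(J_j*\one_\Omega)\ge\int_BL_ju^* .
\]
The function $\rho'\mapsto\int_{B_{\rho'}}(u^*-w)=D(0,t)-D(\rho',t)$ attains its maximum $Z\ge0$ at $\rho$. Moreover $J_j*\one_B$ is radial and nonincreasing, with values in $[0,\|J_j\|_1]$. The layer cake formula gives $\int(u^*-w)(J_j*\one_B)\le\|J_j\|_1Z$. This means that $\int_BL_j(u^*-w)\ge0$. Letting $j\to\infty$,
\[
\int_\Omega Lu\ge\int_BLw .
\]

\emph{III. The reaction terms.} The radial function $\phi=f'(u^*)$ is continuous and nondecreasing, and it tends to $f'(0)$ at infinity. By the concavity of $f$ and an integration by parts,
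\[
\int_{B^c}\big(f(u^*)-f(w)\big)\ge\int_{B^c}\phi\,(u^*-w)=\phi(\rho)D(\rho,t)+\int_\rho^\infty D(\cdot,t)\,d\phi\ge-f'(0)\,\eta .
\]
Steps II and III, together with \eqref{fluxu} and \eqref{fluxw}, contradict \eqref{first}.
\end{proof}

To start the comparison we only need the mass to become large.

\begin{lemma}\label{lem:start}
For every $M>0$ there is $t_1>0$, independent of $\delta$, such that $\int u_\delta(t_1)\ge M$.
\end{lemma}

\begin{proof}
Let $u=u_\delta$ and $M_0=\int u_0$. The mass is nondecreasing. Suppose that it is at most $M$ on $[0,T]$. Then $\int_0^T\!\!\int f(u)\le M$. Since $\frac d{dt}\int u^2\le-\int u^2Lu+2\int f(u)$, we obtain
\[
\int_0^T\!\!\int\big(f(u)+u^2Lu\big)\le4M .
\]
Note that $\int u^2Lu=\frac12\iint(u^2(x)-u^2(y))(u(x)-u(y))J(x-y)\ge0$.

At a given time, if $\int_{\{u\le1/2\}}u\ge M_0/2$, then $\int f(u)\ge h(1/2)M_0/2$. Otherwise $|\{u>1/2\}|\ge M_0/2$. Since $|\{u>1/4\}|\le4M$, in that case
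\[
\int u^2Lu\ge C^{-1}\int_{\{u>1/2\}}\int_{\{u\le1/4\}}J(x-y)\,dy\,dx\ge C^{-1}M_0\,M^{-2\sigma/N}.
\]
So $T$ is bounded in terms of $M_0$ and $M$.
\end{proof}

\noindent\emph{Proof of statement 2 of Theorem \ref{thm2}.} Apply Lemma \ref{lem:start} with $M=2|B_{R(t_0)}|$. Since $u_\delta\le1$, for $\rho\le R(t_0)$ we have
\[
m[u_\delta(t_1)](\rho)\ge M-|B_\rho|\ge\int w_-(0),
\]
while $m[w_-(0)](\rho)=0$ for larger $\rho$. Proposition \ref{prop:lower} applies. Taking $\rho=0$ and letting $\delta\to0$ gives $\int u(t_1+t)\ge\int w_-(t)$.

By \eqref{profest}, $\int_{B_S}(1-W_S)\le CS^{N-1}b(S)\log S$ for $S\ge2$. With \eqref{Spm} and \eqref{rates} we conclude that
\begin{equation}\label{mass}
\int u(t)\ge\Big(1-C\,\frac{\log t}t\Big)|B_{R(t)}|\qquad\text{for }t\ge2 .
\end{equation}
Finally, $\int|u-\one_{B_R}|=|B_R|-\int u+2\int_{B_R^c}u$, and the last integral is controlled by statement 1. \hfill$\square$

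\medskip
\noindent\emph{Proof of Theorem \ref{thm3}.} Statement 1 of Theorem \ref{thm2}, estimate \eqref{mass} and the bound $u\le1$ give $r_u(t)=R(t)(1+O(t^{-1}\log t))$. The expansions of $R(t)$ were obtained after Lemma \ref{lem:speed}. \hfill$\square$

\section{Evolution of level sets III. Uniform convergence inside}\label{sec:in}

It remains to exclude small holes. We use a De Giorgi iteration for the truncated entropy, as in the regularity theory of \cite{CSV}. For $s<1/2$ diffusion alone would need a time $\rho^{2\sigma}\gg\rho$ to close a hole of radius $\rho$. The following inequality brings in the reaction. Put
\[
\beta=\min\{1,2\sigma\},\qquad \alpha=\frac\beta{N+2}.
\]

\begin{lemma}\label{lem:iso}
Let $R\ge1$, and let $F\subset F'$ be sets of finite measure with $|F|\le|B_R|$. Then
\[
\mathcal P(F,F'):=\int_F\int_{\RN\setminus F'}J(x-y)\,dy\,dx+|F'\setminus F|\ \ge\ C^{-1}R^{N-\beta}\big(|F|/R^N\big)^{1-\alpha}.
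\]
\end{lemma}

\begin{proof}
By the Riesz inequality for $J_j$ and monotone convergence, we may assume $F=B_\rho$ and $F'=B_{\rho'}$. The double integral is at least $C^{-1}\rho^N(\rho')^{-2\sigma}$. Hence $C\mathcal P\ge\rho^{N-2\sigma}$ if $\rho'\le2\rho$, and $C\mathcal P\ge\rho^N(\rho')^{-2\sigma}+(\rho')^N$ otherwise.

For $\rho\le1$, minimizing in $\rho'$ gives $C\mathcal P\ge\rho^{N^2/(N+2\sigma)}\ge\rho^{N(1-\alpha)}$. For $\rho\ge1$ we get $C\mathcal P\ge\rho^{N-2\sigma}$. In this range we also have $C\mathcal P\ge\rho^{N-1}$: this comes from $|F'\setminus F|$ if $\rho'\ge\rho+1$, and from the pairs with $|x-y|\le4$ otherwise. So $C\mathcal P\ge\rho^{N-\beta}$ for $1\le\rho\le R$. Both bounds imply the claim, since $N\alpha\le\beta$.
\end{proof}

\noindent\emph{Proof of statement 3 of Theorem \ref{thm2}.}

\emph{I. Setting.} Fix $\ve\in(0,\frac14)$. Constants may now depend on $\ve$. Let $T$ be large and $R=R(T)$. By \eqref{rates} there is $\ve'\in(0,\frac14)$, independent of $T$, such that $R((1-2\ve')T)\ge(1-\ve)R$. For $k\ge0$ put
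\[
\lambda_k=1-2\ve+2^{-k}\ve,\qquad \lambda_k'=\tfrac12(\lambda_k+\lambda_{k+1}),\qquad T_k=(1-\ve'-2^{-k}\ve')T .
\]
We work with $u=u_\delta$, where $\delta$ belongs to the sequence that defines the solution and is small in terms of $T$. Let
\[
\mu_k(t)=\big|\{u(t)<\lambda_k\}\cap B_{\lambda_kR}\big|,\qquad Y_k=\frac1{TR^N}\int_{T_k}^T\mu_k(t)\,dt .
\]
Statement 2 and Proposition \ref{prop:exist}(b) give
\begin{equation}\label{Y0}
Y_0\le C\,\frac{\log T}T,\qquad \int u(t)\le CR^N\quad\text{for }t\le T .
\end{equation}
By \eqref{rates} and the expansions of $R(t)$,
\begin{equation}\label{scales}
\frac1R+\frac1{R^{2\sigma}}+\frac{b(R)}R\le\frac CT,\qquad R^\beta\le C\,T\log T .
\end{equation}

\emph{II. A local entropy inequality.} Fix $k$, and let $\lambda=\lambda_k$ and $g=(\lambda-u)_+$. Let $G=u\log(u/\lambda)-u+\lambda$ where $u\le\lambda$, and $G=0$ elsewhere. Then $G$ is a convex function of $u$, $g^2/2\le G\le g$, and $G-uG'(u)=g$. By \eqref{visc},
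\begin{equation}\label{entropy}
G_t\le\delta\Delta G-\nabla\cdot(G\,\vv[u])+g\,Lu-f(u)\log_+(\lambda/u).
\end{equation}
Take a cutoff $0\le\zeta\le1$ supported in $B_{\lambda_kR}\times(T_k,T]$ and equal to $1$ on $B_{\lambda_k'R}\times[T_{k+1},T]$, with
\[
|\zeta_t|\le C2^k/T,\qquad |\nabla\zeta|\le\Lambda:=C2^k/R,\qquad |D^2\zeta|\le\Lambda^2 .
\]
We test \eqref{entropy} with $\zeta^2$. Subscripts $x$ and $y$ will denote values at these points. Put $\bar\zeta=\min\{\zeta_x,\zeta_y\}$ and
\[
\mathcal E=(g_x-g_y)(u_y-u_x).
\]
This quantity is symmetric in $x$ and $y$, and $\mathcal E\ge g_x(u_x-u_y)^2$.

For the nonlocal term we have
\[
\int\zeta^2g\,Lu=\iint_{u_x<u_y}\Big[-\zeta_x^2\,\mathcal E+(\zeta_y^2-\zeta_x^2)\,g_y\,(u_y-u_x)\Big]J(x-y).
\]
If $u_x<u_y$ and $g_y>0$, then $g_x>0$ and $\mathcal E=(u_y-u_x)^2$. The second term in the bracket is then at most $\frac12\zeta_x^2\mathcal E+3(\zeta_x-\zeta_y)^2$. When $\zeta_x\ne\zeta_y$, one of the two points is in $B_{\lambda_kR}$. Therefore
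\[
\int\zeta^2g\,Lu\le-\frac14\iint\bar\zeta^2\,\mathcal E\,J+C\Lambda^{2\sigma}\mu_k .
\]

For the transport term, split the integral for $\vv[u]$ at $|z|=1$ and $|z|=R$, and use \eqref{Y0}:
\[
|\vv[u](x)|\le C\,b(R)+C\int_{|x-y|\le1}|u_x-u_y|\,|x-y|\,J(x-y)\,dy .
\]
Since $G\le g$ and $\zeta_x\le\bar\zeta+\Lambda|x-y|$, Young's inequality gives
\[
\int G\,\vv[u]\cdot\nabla\zeta^2\le\frac18\iint\bar\zeta^2\,\mathcal E\,J+C\big(\Lambda\,b(R)+\Lambda^2\big)\mu_k .
\]
In view of \eqref{scales}, we arrive at
\[
\frac d{dt}\int G\zeta^2+\mathcal D_k\le C\,4^k\,\frac{\mu_k}T,\qquad
\mathcal D_k:=\frac18\iint\bar\zeta^2\,\mathcal E\,J+\int\zeta^2f(u)\log_+\frac{\lambda_k}u .
\]
Since $G\ge C^{-1}4^{-k}$ where $u<\lambda_{k+1}$, integration in time yields
\begin{equation}\label{energy}
\sup_{T_{k+1}\le t\le T}\mu_{k+1}(t)+\int_{T_{k+1}}^T\mathcal D_k\,dt\le C^{k+1}R^N\,Y_k .
\end{equation}

\emph{III. The isoperimetric step.} Let $t\in[T_{k+1},T]$, and let $\rho$ range over $[\lambda_{k+1}R,\ \lambda_k'R-2^{-k}]$. This interval has length at least $C^{-1}2^{-k}R$. Put
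\[
F=\{u<\lambda_{k+1}\}\cap B_\rho,\qquad F'=\{u<\lambda_k'\}\cap B_{\rho+2^{-k}} .
\]
We have $\mathcal E\ge C^{-1}4^{-k}$ if $u_x<\lambda_{k+1}$ and $u_y\ge\lambda_k'$. We also have $f(u)\log_+(\lambda_k/u)\ge C^{-1}2^{-k}$ if $\lambda_{k+1}\le u<\lambda_k'$. Hence
\[
\mathcal P(F,F')\le C4^k\mathcal D_k+C\int_F\big(2^{-k}+\rho-|x|\big)^{-2\sigma}dx+\big|\{u<\lambda_k\}\cap(B_{\rho+2^{-k}}\setminus B_\rho)\big| .
\]
The average in $\rho$ of the last two terms is at most $C8^k\mu_k\,b(R)/R\le C8^k\mu_k/T$. As $|F|\ge\mu_{k+1}$, Lemma \ref{lem:iso} gives
\begin{equation}\label{isostep}
R^{N-\beta}\big(\mu_{k+1}/R^N\big)^{1-\alpha}\le C^{k+1}\big(\mathcal D_k+\mu_k/T\big).
\end{equation}

\emph{IV. The iteration.} Integrate \eqref{isostep} in time and use both parts of \eqref{energy}. By \eqref{scales},
\[
Y_{k+1}\le C^{k+1}\,\frac{R^\beta}T\,Y_k^{1+\alpha}\le C^{k+1}(\log T)\,Y_k^{1+\alpha}.
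\]
It follows that $Y_k\to0$ if $Y_0(\log T)^{1/\alpha}$ is smaller than a fixed constant. By \eqref{Y0} this holds for all large $T$. By continuity, $u_\delta(\cdot,T)\ge1-2\ve$ in $B_{(1-2\ve)R(T)}$. We let $\delta\to0$. Since $\ve$ was arbitrary, the proof is complete. \hfill$\square$

\section{Appendix. Existence of solutions}

We prove Proposition \ref{prop:exist}. The arguments are standard; compare \cite{CV,BIK}. With a smooth cutoff in $z$, write $\vv=\vv_0+\vv_1$, where $\vv_0$ involves only $|z|\le1$. Since $\int_{|z|\le1}|z|^{1+\sigma}J<\infty$, the operator $\vv_0$ loses at most $\sigma$ derivatives in the H\"older and $L^2$-Sobolev scales. The operator $\vv_1$ is the convolution with a smooth kernel that is bounded together with its derivatives.

\subsection{The viscous problem}

Let $X=L^1\cap C^\sigma$, with the supremum norm included in the norm. By \eqref{vbound}, $\vv$ maps $X$ into $L^\infty$. On bounded time intervals, $\nabla e^{\delta t\Delta}$ and $e^{\delta t\Delta}$ map $L^1\cap L^\infty$ into $X$ with norm $O(t^{-(1+\sigma)/2})$, which is integrable. The contraction principle gives a unique local solution, bounded in $X$, of
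\[
u(t)=e^{\delta t\Delta}u(0)+\int_0^te^{\delta(t-\tau)\Delta}\big[-\nabla\cdot(u\,\vv[u])+f(u)\big](\tau)\,d\tau .
\]
This formula gives the identity for the mass. Each application of it gains almost $1-\sigma$ derivatives, so by iteration and Schauder estimates $u$ is a classical solution.

In particular $u$ solves a linear equation $u_t=\delta\Delta u+\mathbf B_1\cdot\nabla u+B_0u$ with bounded coefficients. This gives positivity. Comparison with the functions $C\exp\{-\lambda(x\cdot e-C)+(\delta\lambda^2+C\lambda+C)t\}$, for $\lambda>0$ and $|e|=1$, gives the Gaussian bound. At a spatial maximum $\NN[u]=-uLu\le0$, and hence $u\le1$. Also $\|u(t)\|_1\le e^{f'(0)t}\|u_0\|_1$.

Therefore $\|u\,\vv[u]\|_{L^1\cap L^\infty}\le C_T\|u\|_X$ for $t\le T$. The singular Gronwall lemma bounds $\|u(t)\|_X$ on bounded time intervals, and the solution is global. This proves (a).

\subsection{Passage to the limit}

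Proposition \ref{prop:upper} uses only part (a). It provides a Gaussian majorant for $u_\delta$ on $[0,T]$, uniform for small $\delta$. Hence $\int u_\delta|\log u_\delta|$ is bounded. The entropy inequality
\[
\frac d{dt}\int u_\delta\log u_\delta+\int u_\delta Lu_\delta\le\int f(u_\delta)
\]
then bounds $u_\delta$ in $L^2(0,T;H^\sigma)$. So $\vv[u_\delta]$ is bounded in $L^2+L^\infty$, and $\partial_tu_\delta$ is bounded in $L^2(0,T;H^{-2})$.

The Aubin--Lions lemma, the majorant and a diagonal argument give a subsequence that converges strongly in $L^1\cap L^2(\RN\times(0,T))$ for all $T$, and weakly at every time. The velocities converge weakly in $L^2_{\rm loc}$. We can thus pass to the limit in $u_\delta\vv[u_\delta]$ and in $f(u_\delta)$. This proves (b). \hfill$\square$

\section*{Comments and open problems}

\noindent$\bullet$ We have not proved that the profile $U$ is unique, nor that solutions converge to it in a frame attached to the free boundary. For $s<1/2$, the identity $\frac d{dt}\int u=\int f(u)$ and Theorem \ref{thm2} do show that the layer $\{\ve<u<1-\ve\}$ has measure $O(t^{N-1})$ on average over $[0,t]$.

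\noindent$\bullet$ The error in Theorem \ref{thm2} amounts to a time shift of order $\log t$. For $s=0$ and $N\ge2$ a shift of this order does occur \cite{DQZ}. Its exact coefficient for $s>0$ is open.

\noindent$\bullet$ The results cover every vanishing viscosity limit. We do not know whether every weak solution is such a limit.

\noindent$\bullet$ The concavity of $f$ is essential in Lemma \ref{lem:conc} and in Proposition \ref{prop:lower}. For more general reactions we do not know whether the planar speed still governs nonradial solutions.

\end{document}
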